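\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}

\def\A{\mathbb{A}}
\def\C{\mathbb{C}}
\def\diag{\operatorname{diag}}
\def\tr{\operatorname{tr}}
\def\tG{\widetilde{G}}

\begin{document}

\title{Whittaker Coefficients of the Descent of Symplectic Theta Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $r$ be odd, $n\le r<2n$. Friedberg and Ginzburg proved, under hypotheses on Fourier coefficients, that the descent of the theta representation on the $r$-fold cover of $Sp_{2n}$ is generic, and stated that for $r=n$ its Whittaker coefficients are factorizable. We give a short proof, in which one unfolding identity replaces all of the root exchanges. Only one of the hypotheses is needed. We also show that the factorization must be taken one central character at a time: for factorizable data each central component of the Whittaker coefficient is factorizable, but their sum need not be.
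\end{abstract}

\maketitle

\section{Introduction}

On a covering group of degree greater than two, theta functions are known only as residues of Eisenstein series, and their Whittaker coefficients are hard to reach. An exception is the $n$-fold cover of $GL_n$, where Kazhdan and Patterson \cite{K-P} showed that these coefficients are nonzero and Eulerian.

Friedberg and Ginzburg \cite{F-G1} carried this information to symplectic groups. For $r$ odd they took a Fourier-Jacobi coefficient of the theta representation $\Theta_{2n}^{(r)}$ on the $r$-fold cover of $Sp_{2n}$. This gives a representation $\sigma_{2n-r+1}^{(2r)}$, the descent, on the $2r$-fold cover of $Sp_{2n-r+1}$. Their main result (\cite{F-G1}, Theorem 1) states that the descent is generic when $n\le r<2n$, and that for $r=n$ factorizable data give factorizable Whittaker coefficients. It assumes a conjecture on the unipotent orbit of $\Theta_{2i}^{(r)}$ for $(r-1)/2\le i\le n$. For $r>n+1$ it also assumes that a character of a prescribed shape supports a nonzero coefficient (their Assumption 1). The proof has three cases, each treated by explicit conjugations and root exchanges. Two of the cases require a second sequence of exchanges, taken from Ginzburg, Rallis and Soudry \cite{G-R-S1}, Section 5. A lemma from \cite{F-G2} then removes the adelic integrations that the exchanges create.

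In this work we replace these computations by one identity. Given a nilpotent element $X$ and a vector $z$, we expand a Fourier coefficient along the chain $z,Xz,X^2z,\dots$. At each step the characters that occur form a single orbit, so the integral unfolds, and the result is a Fourier transform (Proposition~\ref{chain}). Nonvanishing and factorizability therefore pass along the chain in both directions. One chain leads to the Whittaker coefficient of the descent. For $r=n$, a second leads to that of Kazhdan and Patterson. This gives Theorem~\ref{main} below. We need the orbit conjecture only for $i=n$, and conjugation by a similitude shows that Assumption 1 is superfluous.

The factorization statement of \cite{F-G1} needs a correction. For $r=n$ a certain Fourier expansion has two nonzero terms, interchanged by the center of $Sp_{n+1}$, and only one of them is kept there. We prove that for all factorizable data, each component of the Whittaker coefficient under the center is factorizable. In the last Section we show that the coefficient itself is factorizable exactly when it has at most one nonzero component, and that it can have more. Thus we obtain the conclusion of \cite{F-G1} in every case in which it is true.

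The unfolding of the classical theta series, the one-variable expansion for $r=n$, and the idea of reducing to \cite{K-P} are taken from \cite{F-G1}. Expansion along a chain is the method of Piatetski-Shapiro \cite{PS} and Shalika \cite{Sh}. Comparisons of nonvanishing of the kind needed here were obtained by root exchange in \cite{G-R-S2}, Lemma 2.6, and by Jiang and Liu \cite{J-L}, Section 3. We describe Fourier coefficients by a grading and a nilpotent element as in Gomez, Gourevitch and Sahi \cite{G-G-S}, who also relate such coefficients by integral transforms. The transfer of factorizability by such transforms appears in \cite{G-G-K-P-S}. We do not use these comparison theorems, or any of the lemmas of \cite{F-G1}.

\section{The Theta Representation and Its Fourier Coefficients}

Throughout, $r=2k+1\ge3$ and $n\le r<2n$. Put $l=n-k$. Then $1\le l\le k$ if $r>n$, and $l=k+1$ if $r=n$. Let $F$ be a number field containing the $r$-th roots of unity, $\A$ its ring of adeles, and $\psi$ any nontrivial character of $F\backslash\A$.

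Let $G=Sp_{2n}$ act on $E=F^{2n}$, with ordered symplectic basis $e_1,\dots,e_n,e_n^*,\dots,e_1^*$, where $\langle e_i,e_j^*\rangle=\delta_{ij}$. Let $\tG=Sp_{2n}^{(r)}(\A)$ be the $r$-fold cover, obtained by restriction from a metaplectic cover of $GL_{2n}(\A)$. The group $G(F)$ and the adelic unipotent subgroups lift uniquely to $\tG$, compatibly with conjugation (see \cite{M-W}, Appendix I). For $U$ unipotent we write $[U]=U(F)\backslash U(\A)$.

For a place $\nu$, write $g=g_\nu g^\nu$ with $g_\nu$ supported at $\nu$ and $g^\nu$ away from $\nu$. We say that a function $\Psi$ on an adelic covering group {\sl splits at $\nu$} if it has the form $\Psi_\nu(g_\nu)\Psi^\nu(g^\nu)$. Equivalently,
\begin{equation}\label{minor}
\Delta_\Psi(g,h)=\Psi(g_\nu g^\nu)\Psi(h_\nu h^\nu)-\Psi(g_\nu h^\nu)\Psi(h_\nu g^\nu)
\end{equation}
is identically zero. A smooth function is factorizable if and only if it splits at every place. Indeed, if $\Psi(g_0)=1$, then splitting off one place at a time gives $\Psi(g_0g)=\prod_\nu\Psi(g_0g_\nu)$.

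For $s\in\C^n$ let $I(s)$ be the normalized genuine principal series of $\tG$ attached to $\prod|a_i|^{s_i}$, and let $\mathcal E(f_s)$ be the Eisenstein series of a holomorphic section $f_s$. We recall the standard facts about this series (\cite{M-W}, II.1.7 and IV.1; \cite{K-P}, II.1). Its poles and residues are determined by those of its Borel constant term $\sum_wM(w,s)f_s$. Near the point $s_0=(n/r,\dots,2/r,1/r)$, the Gindikin-Karpelevich formula expresses $M(w,s)f_s$ as a holomorphic section times a product of partial zeta functions $\zeta_S(rs(\beta^\vee))$, taken over the roots $\beta>0$ with $w\beta<0$. Put $\ell_\beta(s)=rs(\beta^\vee)-1$. Since $rs_0(\beta^\vee)$ is the height of $\beta^\vee$, the only poles of $M(w,s)$ near $s_0$ are simple poles along $\ell_\beta=0$, for $\beta$ simple with $w\beta<0$.

The theta representation $\Theta=\Theta_{2n}^{(r)}$ is generated by the residues
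$$\theta=\Big(\prod_{\beta\ \mathrm{simple}}\ell_\beta(s)\Big)\,\mathcal E(f_s)\Big|_{s=s_0}.$$
We work with its smooth vectors. The Borel constant term of $\theta$ is the residue of the long intertwining operator applied to $f_s$. Hence $\Theta$ is the tensor product of the local Langlands quotients of $I(s_0)$, and its factorizable vectors come from factorizable sections.

\begin{lemma}\label{similitude}
Let $t\in F^*$ and $d_t=\diag(tI_n,I_n)$. If $\theta\in\Theta$, then the function $\theta(d_tgd_t^{-1})$ lies in $\Theta$.
\end{lemma}

\begin{proof}
Since $r$ is odd, $F^*$ is generated by squares and $r$-th powers. If $t=c^2$, the automorphism in question is conjugation by $\diag(cI_n,c^{-1}I_n)\in G(F)$, which preserves $\Theta$. Let $t$ be an $r$-th power. The commutator of two diagonal elements in the cover of $GL_{2n}(\A)$ is a product of $r$-th order Hilbert symbols of their entries, so $d_t$ centralizes the covering torus of $\tG$. It also normalizes $G(F)$ and the upper unipotent subgroup. Hence conjugation by $d_t$ preserves the holomorphic sections of $I(s)$, and commutes with forming Eisenstein series and residues. (At the archimedean places, which are complex, this automorphism is inner, so the choice of maximal compact subgroup plays no role.)
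\end{proof}

Let $\mathcal O(\Theta)$ be the set of maximal unipotent orbits that support a nonzero Fourier coefficient of $\Theta$, as in \cite{G}. In our range, Conjecture $1_{r,n}$ of \cite{F-G1} reads as follows.

\begin{conjecture}\label{orbit}
The set $\mathcal O(\Theta)$ consists of $((2k)(2l))$ if $r>n$, and of $(n^2)$ if $r=n$.
\end{conjecture}

We assume this from now on. It has been proved for $n\le r\le n+3$ in \cite{F-G3}, Section 4, so in those cases our results are unconditional.

Let $U_i$ be the unipotent radical of the standard parabolic subgroup with Levi part $GL_1^i\times Sp_{2n-2i}$, and let $Z_i$ be the root subgroup in position $(i,2n+1-i)$. For $0\le i<n$ put
$$D_i\theta(g)=\int\limits_{[U_i]}\theta(ug)\,\psi(u_{1,2}+\dots+u_{i,i+1})\,du,$$
so that $D_0\theta=\theta$. The nonconstant Fourier coefficients of $D_{i-1}\theta$ along $[Z_i]$ are, by definition, the coefficients attached to $((2i)1^{2n-2i})$. By Conjecture~\ref{orbit} they vanish when $2i>r$. That is,
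\begin{equation}\label{small}
D_{i-1}\theta\ \text{ is left-invariant under } Z_i(\A)\ \text{ for } k<i\le n.
\end{equation}

\begin{lemma}\label{KP}
Let $r=n$. Then $D_{n-1}\theta$ is factorizable for every factorizable $\theta\in\Theta$, and is nonzero for some such $\theta$.
\end{lemma}

\begin{proof}
Let $P=MU_P$ be the Siegel parabolic subgroup. By \eqref{small} with $i=n$, the function $D_{n-1}\theta$ is the Whittaker coefficient along $M=GL_n$ of the constant term $\theta_P$.

The constant term of $\mathcal E(f_s)$ along $P$ is $\sum_w\mathcal E^M(M(w,s)f_s)$. Here $\mathcal E^M$ is the Borel Eisenstein series on the cover $\widetilde M$, and $w$ runs over the shortest representatives of the Weyl group cosets $W_M\backslash W_G$. The poles of the $w$-th term are those of $\sum_{w'\in W_M}M(w'w,s)f_s$. If $w\beta$ is a root of $U_P$ for some simple $\beta$, then $w'w\beta>0$ for all $w'$. Such a term has no pole along $\ell_\beta=0$ and contributes nothing to $\theta_P$.

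The only remaining $w$ is the one with $ws=(-s_n,\dots,-s_1)$. For this $w$, the operator $M(w,s)$ has only the pole $rs_n=1$. Put $f^*=(rs_n-1)M(w,s)f_s|_{s=s_0}$; this is factorizable if $f_s$ is. Up to a modular character, $m\mapsto\theta_P(mg)$ is then the $(n-1)$-fold residue of $\mathcal E^M$ attached to the vector $m\mapsto f^*(mg)$, at a point whose consecutive coordinates decrease by $1/r$.

By block compatibility \cite{B-L-S}, the cocycle on $M$ is $\sigma_{GL_n}^2(\det,\det)^{-1}=(\sigma_{GL_n}(\det,\det)^{k})^2$. Since $r$ is odd, $\widetilde M$ is therefore one of the covers of Kazhdan and Patterson. They prove that the above residues form an irreducible representation, and that for $r=n$ its global Whittaker functional is nonzero and each local component has a unique Whittaker functional up to scalars (\cite{K-P}, Theorems I.3.5, II.2.1, II.2.5 and Corollary II.2.6). Calling the local functionals $\lambda_\nu$, we obtain
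$$D_{n-1}\theta(g)=\prod_\nu\lambda_\nu\big(m\mapsto f_\nu^*(mg_\nu)\big).$$
Finally, the Borel constant term of $\Theta$ is nonzero, so $\theta\mapsto\theta_P|_{\widetilde M}$ is a nonzero equivariant map to an irreducible generic representation. Hence $D_{n-1}\theta\neq0$ for some $\theta$, which we may take to be factorizable.
\end{proof}

\section{The Descent Integral}

Embed $Sp_{2l}$ in $G$ by $g\mapsto\diag(I_k,g,I_k)$. The group $U_k/U_{k-1}$ is a Heisenberg group with center $Z_k$. Let $\omega$ be the Weil representation of $U_k(\A)\rtimes Sp_{2l}^{(2)}(\A)$ with central character $\psi$, realized on the Schwartz functions $\phi$ on $\A^l$. The descent $\sigma_{2l}^{(2r)}$ is generated by the functions
$$f(g)=\int\limits_{[U_k]}\ \sum_{\xi\in F^l}\omega(ug)\phi(\xi)\ \theta(ug)\,\psi(u_{1,2}+\dots+u_{k-1,k})\,du,\qquad g\in Sp_{2l}^{(2r)}(\A),$$
where $g$ acts through its images in the double and $r$-fold covers. For $b\in F^*$ let
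$$W_b(g)=\int\limits_{[N]}f(vg)\,\psi(v_{1,2}+\dots+v_{l-1,l}+bv_{l,l+1})\,dv,$$
where $N$ is the upper unipotent subgroup of $Sp_{2l}$. The descent is generic if $W_b\ne0$ for some $b$ and some data $\theta,\phi$.

Let $A=\{u\in U_n: u_{k,k+1}=\dots=u_{k,n}=0\}$. Let $j(\xi)$ be the element of the Siegel Levi subgroup whose $GL_n$ block differs from the identity only in these $l$ entries, where it is $\xi$. The elements $j(\xi)$ represent $A\backslash U_n$, and $U_n=U_kN$. The formulas for the Weil representation give $\omega(uj(\xi))\phi(0)=\psi(u_{k,2n+1-k})\phi(\xi)$ for $u\in A(\A)$. So the sum over $\xi$ is a sum over $A(F)\backslash U_n(F)$. Collapsing it with the integration, we obtain the absolutely convergent integral
\begin{equation}\label{unfold}
W_b(g)=\int\limits_{\A^l}\omega(g)\phi(\xi)\,\theta_A(j(\xi)g)\,d\xi,
\end{equation}
where
$$\theta_A(g)=\int\limits_{[A]}\theta(ug)\,\psi\Big(\sum_{i<n,\ i\ne k}u_{i,i+1}+u_{k,2n+1-k}+bu_{n,n+1}\Big)\,du.$$
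Suppose that $\theta_A\neq0$. After a right translation of $\theta$, the continuous function $\theta_A(j(\xi))$ is nonzero, so $W_b(1)\ne0$ for some factorizable $\phi$. Thus it is enough to study $\theta_A$.

\section{Unfolding Along a Chain of Vectors}

Suppose that $E$ is graded by odd integers, and that vectors of degrees $d$ and $d'$ are orthogonal unless $d+d'=0$. Let $V$ be the group of $v\in G$ such that $v-1$ strictly raises degrees, and let $X\in\mathfrak{sp}(E)$ be homogeneous of degree $-2$. For unipotent $u$ put $\psi_X(u)=\psi(\frac12\tr(X\log u))$. This is a character of $[V]$, and we set
$$\theta_X(g)=\int\limits_{[V]}\theta(vg)\,\psi_X(v)\,dv.$$
For $z,w\in E$ let $z\cdot w\in\mathfrak{sp}(E)$ be the map $e\mapsto\langle w,e\rangle z+\langle z,e\rangle w$. It has degree $\deg z+\deg w$ when $z,w$ are homogeneous, and $\frac12\tr(X(z\cdot w))=\langle w,Xz\rangle$.

By a {\sl chain} for $X$ we mean a sequence $z_1,\dots,z_m$ of nonzero, homogeneous, pairwise orthogonal vectors such that
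$$z_{i+1}=Xz_i\quad(i<m),\qquad\deg z_1\ge 2k-1.$$
The $z_i$ have distinct degrees, so we may complete them to a homogeneous symplectic basis $z_1,\dots,z_n,z_n^*,\dots,z_1^*$. We form $U_i$, $Z_i$ and $D_i$ with respect to this basis. The change of basis lies in $G(F)$, so \eqref{small} and Lemma~\ref{KP} remain valid.

Let $E_i$ be the span of the $z_j,z_j^*$ with $j>i$, and let $V_i=V\cap Sp(E_i)$. The stabilizer of $z_i$ in $Sp(E_{i-1})$ is $H_i\rtimes Sp(E_i)$, where $H_i$ is the Heisenberg group of all
$$h_i(w,t)=\exp\big(z_i\cdot(w+tz_i)\big),\qquad w\in E_i,$$
with center $Z_i$. The function $D_{i-1}\theta$ is left-invariant under the rational points of this stabilizer. We have $U_i=U_{i-1}H_i$ and
\begin{equation}\label{heis}
\psi_X(h_i(w,t))=\psi(\langle w+tz_i,Xz_i\rangle),\qquad v\,h_i(w,t)\,v^{-1}=h_i(vw,t)\quad(v\in Sp(E_i)).
\end{equation}
For $i<m$ the first expression is $\psi(\langle w,z_{i+1}\rangle)$, which is the character $\psi(u_{i,i+1})$ used to define $D_i$.

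Let $R_i=(V\cap H_i)V_i$ be the stabilizer of $z_i$ in $V_{i-1}$, and define
$$\theta_i(g)=\int\limits_{[R_i]}D_{i-1}\theta(vg)\,\psi_X(v)\,dv,\qquad 1\le i\le m.$$
If $z_1$ has the largest degree occurring in $E$, then $R_1=V$ and $\theta_1=\theta_X$. For $i<m$, let $\mathcal C_i$ be the space of continuous functions $\Psi$ on $\tG$ that transform on the left by $\psi_X^{-1}$ under $H_i(\A)$ and $R_{i+1}(\A)$, and for which
$$T_i\Psi(g)=\int\limits_{R_{i+1}(\A)\backslash V_i(\A)}\Psi(vg)\,\psi_X(v)\,dv$$
converges absolutely for every $g$.

\begin{proposition}\label{chain}
Let $1\le i<m$.
\begin{enumerate}
\item[(a)] We have $\theta_{i+1}\in\mathcal C_i$ and $\theta_i=T_i\theta_{i+1}$.
\item[(b)] A function $\Psi\in\mathcal C_i$ is zero if and only if $T_i\Psi$ is zero. It splits at a place $\nu$ if and only if $T_i\Psi$ does.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $z=z_{i+1}$, $z^*=z_{i+1}^*$, and let $L\subset E_i$ be the sum of the graded pieces of degree greater than $\deg z$. The map $v\mapsto v^{-1}z$ identifies $R_{i+1}\backslash V_i$ with the affine space $z+L$, over $F$ and over $\A$. To see that it is onto, write $p\in L$ as $w+tz^*$ with $w\in E_{i+1}$. Then $Y=z^*\cdot(w+\frac t2z^*)$ raises degrees, $Yz=-p$ and $Yp=0$. So $\exp(-Y)z=z+p$. The invariant measure corresponds to Haar measure on $L(\A)$, since $V_i$ acts by unipotent affine maps.

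(a) In $\theta_i$, integrate first over $[V\cap H_i]$. If $i\le k$, then $\deg z_i>0$ and so $Z_i\subset V$. If $i>k$, then \eqref{small} applies. In either case we may replace $D_{i-1}\theta$ by its average over $[Z_i]$. Expand this average along the abelian quotient $[H_i/Z_i]=[E_i]$. The terms are
$$\eta_q(g)=\int\limits_{[H_i]}D_{i-1}\theta(h_i(w,t)g)\,\psi(\langle w,q\rangle)\,dw\,dt,\qquad q\in E_i(F).$$
The image of $V\cap H_i$ in $E_i$ is the sum of the pieces of degree greater than $-\deg z_i$, which is $L^\perp$. Hence the integration against $\psi(\langle w,z\rangle)$ retains exactly the terms with $q\in z+L(F)$. Now $\eta_z=D_i\theta$, and \eqref{heis} gives $\eta_{\gamma^{-1}z}(g)=\eta_z(\gamma g)$ for $\gamma\in V_i(F)$. Therefore
$$\theta_i(g)=\int\limits_{[V_i]}\ \sum_{\gamma\in R_{i+1}(F)\backslash V_i(F)}D_i\theta(\gamma vg)\,\psi_X(v)\,dv=T_i\theta_{i+1}(g).$$
The convergence is absolute, since the Fourier series of a smooth function converges absolutely and locally uniformly, and $[V_i]$ is compact. The function $\theta_{i+1}$ has the required equivariance under $H_i(\A)$ because $R_{i+1}$ fixes $z$.

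(b) By \eqref{heis}, for $w\in E_i(\A)$ we have
$$T_i\Psi(h_i(w,0)g)=\int\limits_{R_{i+1}(\A)\backslash V_i(\A)}\Psi(vg)\,\psi_X(v)\,\psi(-\langle w,v^{-1}z\rangle)\,dv.$$
This is the Fourier transform of the continuous integrable function $\Psi(vg)\psi_X(v)$ on $z+L(\A)$. Hence $T_i$ is injective.

The function $\Delta_\Psi$ of \eqref{minor} has the same equivariance as $\Psi$ in each of its two variables. Apply $T_i$ in both. Interchanging the $\nu$-components of the two variables of integration preserves the measure and the character, so the double integral converges absolutely and equals $\Delta_{T_i\Psi}$. The same Fourier argument, in two variables, shows that $\Delta_{T_i\Psi}=0$ if and only if $\Delta_\Psi=0$.
\end{proof}

\section{Genericity and Factorization of the Descent}

Let $C$ be the center of $Sp_{2l}^{(2r)}(\A)$. It is the inverse image of the compact group $\prod_\nu\{\pm I_{2l}\}$. The smooth function $W_b$ is the finite sum of its central components
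$$W_b^\chi(g)=\int_CW_b(cg)\,\chi(c)^{-1}\,dc,$$
where $\chi$ runs over the genuine characters of $C$.

\begin{theorem}\label{main}
Let $r$ be odd, $n\le r<2n$, and assume Conjecture~\ref{orbit}. Then $\sigma_{2n-r+1}^{(2r)}$ is generic. If $r=n$ and the data $\theta,\phi$ are factorizable, then every $W_b^\chi$ is factorizable. In particular, $W_b$ is then factorizable whenever it transforms under $C$ by a character.
\end{theorem}

The last condition holds if each $\theta_\nu$ and each $\phi_\nu$ is an eigenvector of $-I_{2l}\in Sp_{2l}(F_\nu)$. This is automatic where the data are unramified, so any factorizable data are a finite sum of data of this kind.

\begin{proof}
Put $x_i=e_i$ for $1\le i\le k$ and $y_i=e_{k+i}$ for $1\le i\le l$. Grade $E$ by
$$\deg x_i=-\deg x_i^*=2(k-i)+1,\qquad\deg y_i=-\deg y_i^*=2(l-i)+1.$$
For $a,b\in F^*$ define $X_{a,b}\in\mathfrak{sp}(E)$ by
\begin{align*}
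&x_1\mapsto x_2\mapsto\dots\mapsto x_k\mapsto 2ax_k^*,&&x_i^*\mapsto-x_{i-1}^*,\\
&y_1\mapsto y_2\mapsto\dots\mapsto y_l\mapsto 2by_l^*,&&y_i^*\mapsto-y_{i-1}^*,
\end{align*}
where $x_0^*=y_0^*=0$. Let $X=X_{1,b}$, and let $\theta_1,\dots,\theta_k$ be the functions attached to the chain $x_1,\dots,x_k$ and the standard basis. For this chain $U_{k-1}R_k=A$, and the character is the one defining $\theta_A$. So $\theta_k=\theta_A$. By Proposition~\ref{chain} and \eqref{unfold}, the descent is generic as soon as $\theta_1\neq0$ for some $\theta$ and $b$.

Suppose first that $r>n$. Then $x_1$ has the largest degree, so $\theta_1=\theta_X$. Up to conjugation by $G(F)$, the functions $\theta_{X_{a,b}}$ are the Fourier coefficients attached to $((2k)(2l))$. By Conjecture~\ref{orbit}, one of them is nonzero on $\Theta$. Conjugation by $d_t$ preserves $V$ and changes $(a,b)$ to $(ta,tb)$, so by Lemma~\ref{similitude} we may take $a=1$. This proves the Theorem for $r>n$.

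Now let $r=n$, so that $l=k+1$. The only basis vector of degree greater than $\deg x_1$ is $y_1$. Thus $vx_1=x_1+c(v)y_1$ for $v\in V$, where $c$ is a homomorphism onto the additive group with kernel $R_1$. For $\alpha\in F$ put $X_\alpha=X-\alpha\,x_1\cdot y_1^*$. Then $X_\alpha y_1=y_2+\alpha x_1$ and $\psi_{X_\alpha}(v)=\psi_X(v)\psi(\alpha c(v))$. Fourier expansion along $[V/R_1]$ gives
$$\theta_1=\sum_{\alpha\in F}\theta_{X_\alpha}.$$

We analyze $\theta_{X_\alpha}$ by a second chain, starting from the vector $z_1=y_1$ of largest degree. Its successive images under $X_\alpha$ are
$$z_{i+1}=y_{i+1}+\alpha x_i,\qquad z_{n+1-i}=2(-1)^{k-i}(by_{i+1}^*+\alpha x_i^*)\qquad(1\le i\le k).$$
These are nonzero. The only pairings among $z_1,\dots,z_n$ that can be nonzero are
$$\langle z_{i+1},z_{n+1-i}\rangle=\pm2(b+\alpha^2).$$

If $b+\alpha^2\ne0$, use the chain $z_1,\dots,z_{k+1}$. By \eqref{heis}, $\psi_{X_\alpha}$ is nontrivial on $Z_{k+1}\subset R_{k+1}$. So the last function of this chain is zero by \eqref{small}, and $\theta_{X_\alpha}=0$ by Proposition~\ref{chain}.

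If $b+\alpha^2=0$, use the chain $z_1,\dots,z_n$. Since $\deg z_n<0$, the group $R_n$ is trivial, and the last function of this chain is $D_{n-1}\theta$. By Lemma~\ref{KP} and Proposition~\ref{chain}, $\theta_{X_\alpha}$ is factorizable for every factorizable $\theta$, and is nonzero for some such $\theta$.

It follows that $\theta_1$, and hence $W_b$, is zero unless $-b$ is a square. If $b=-\alpha^2$, then for some $\theta$ the function $\theta_1$ has a nonzero Fourier coefficient. Thus the descent is generic.

It remains to prove the factorization. Let $\theta,\phi$ be factorizable, $b=-\alpha^2$ and $\Phi=\theta_{X_\alpha}$. The element $\epsilon=\diag(I_k,-I_{2l},I_k)\in G(F)$ preserves the grading and conjugates $X_\alpha$ to $X_{-\alpha}$. Hence
\begin{equation}\label{two}
\theta_1(g)=\Phi(g)+\Phi(\epsilon g).
\end{equation}
Fix a place $\nu$. Since $r$ is odd, we may write $\epsilon=\epsilon_\nu\epsilon^\nu$ in $\tG$ with both factors of order two. For a function $\Psi$ on $\tG$ put $\Psi^\pm(g)=\Psi(g)\pm\Psi(\epsilon_\nu g)$. By \eqref{two},
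$$\theta_1^\pm(g)=\big(\Phi_\nu(g_\nu)\pm\Phi_\nu(\epsilon_\nu g_\nu)\big)\big(\Phi^\nu(g^\nu)\pm\Phi^\nu(\epsilon^\nu g^\nu)\big),$$
so $\theta_1^\pm$ splits at $\nu$. As $\epsilon$ commutes with $X$ and fixes each $x_i$ and $x_i^*$, left translation by $\epsilon_\nu$ preserves the spaces $\mathcal C_i$ of the first chain and commutes with its operators $T_i$. Thus $\theta_i^\pm=T_i\theta_{i+1}^\pm$, and $\theta_A^\pm=\theta_k^\pm$ splits at $\nu$ by Proposition~\ref{chain}. By Fubini's theorem, so does
\begin{equation}\label{pm}
W_\pm(g)=\frac12\int\limits_{\A^l}\omega(g)\phi(\xi)\,\theta_A^\pm(j(\xi)g)\,d\xi.
\end{equation}

Let $\tilde\epsilon_\nu\in C$ lie above $\epsilon_\nu$. In the Weil representation it acts by changing the sign of $\xi_\nu$ and multiplying by a constant $\kappa\ne0$. Conjugation by $\epsilon_\nu$ makes the same sign change in $j(\xi)$. Therefore
$$W_b=W_++W_-,\qquad W_\pm(\tilde\epsilon_\nu g)=\pm\kappa\,W_\pm(g).$$
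A nonzero $W_b^\chi$ is thus obtained from $W_+$ or from $W_-$ by averaging over the part of $C$ away from $\nu$, and so it splits at $\nu$. Since $\nu$ was arbitrary, $W_b^\chi$ is factorizable.
\end{proof}

\section{The Role of the Center}

We conclude by showing that the factorization in Theorem~\ref{main} cannot be strengthened.

\begin{proposition}\label{sharp}
Let $r=n$ and $b=-\alpha^2$. For factorizable data, $W_b$ is factorizable if and only if it transforms under $C$ by a character. There are factorizable data for which it does not.
\end{proposition}

\begin{proof}
We have $W_b(\epsilon g)=W_b(g)$, since $\epsilon$ is a rational central element of $Sp_{2l}$. If $W_b\neq0$ splits at $\nu$, this forces its factor at $\nu$ to be an eigenfunction of $\tilde\epsilon_\nu$. Together with Theorem~\ref{main}, this proves the first statement.

For the second, fix $\nu$. It suffices to find factorizable data for which $W_+$ and $W_-$ are both nonzero. Choose a factorizable $\theta$ with $\Phi\ne0$. Then
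$$\theta_1^\pm(g)=\Phi(g)+\Phi(\epsilon g)\pm\Phi(\epsilon_\nu g)\pm\Phi(\epsilon^\nu g).$$
The four terms transform under $V(\A)$ by four distinct characters, obtained by changing the sign of $\alpha$ at $\nu$ and away from $\nu$ independently. Hence $\theta_1^\pm\neq0$, and so $\theta_A^\pm\ne0$, for both signs. By \eqref{pm}, for each sign there are a right translate of $\theta$ and a factorizable $\phi$ with $W_\pm(1)\neq0$.

These two choices of data differ at finitely many places. At each such place, interpolate linearly between the two choices of $\theta_\mu$, and of $\phi_\mu$, with a common parameter $t\in\C$. The data remain factorizable, and $W_+(1)$, $W_-(1)$ become nonzero polynomials in $t$. For all but finitely many $t$ both are nonzero.
\end{proof}

{\bf Remark:} {\sl In Section 5 of \cite{F-G1} one has $b=-1/4$, and the two terms of \eqref{two} are those with $\alpha=1/2$ and $\alpha=-1/2$. The factorizable integral found there is the contribution of one of them. Proposition~\ref{sharp} also shows that $\sigma_{n+1}^{(2n)}$ is reducible. Its conjectured identification with a theta representation (\cite{F-G1}, Conjecture 2) should therefore be read as a statement about one central component.}

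\end{document}
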